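\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter\inner{\langle}{\rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[An existence theorem of Bruck type for real MUBs]{An existence theorem of Bruck type for \\ real mutually unbiased bases}
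\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruck proved that a combinatorial net lacking only a few parallel classes can always be completed. Nietert, Szil\'agyi and Weiner asked for a corresponding existence theorem for mutually unbiased bases (MUBs), where the only general result concerned a single missing basis. We prove such a theorem in $\R^d$, where a complete collection has $d/2+1$ bases. There is an absolute constant $c>0$ such that, for $k\le c\,d^{1/6}$, every collection of $d/2+1-k$ real MUBs admits exactly $kd$ unbiased lines, and these complete it to a projective $2$-design. No symmetry or algebraic structure is assumed.

For $k\le2$, and for $k\le4$ when $d$ is a power of $4$, we show that the new lines split into $k$ further MUBs. In particular, for large $d$ the maximum number of real MUBs is either $d/2+1$ or at most $d/2-2$. We also obtain completions of complex MUBs built from fourth roots of unity in dimensions $2^{2r+1}$.

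The proof uses entropy to find approximately unbiased vectors, and integrality to make them exact. An example shows that, in contrast with the combinatorial case, the identities satisfied by the orthogonal complement of the bases do not by themselves yield even one exactly unbiased vector.
\end{abstract}

\maketitle

\setlength{\parindent}{0em}
\setlength{\parskip}{\medskipamount}

\section{Introduction}\label{sec:intro}

A unit vector $x$ is \textit{unbiased} to an orthonormal basis of $\C^d$ or $\R^d$ if $\abs{\inner{x,y}}^2=1/d$ for every basis vector $y$. Bases are \textit{mutually unbiased} if the vectors of each are unbiased to all the others. There are at most $d+1$ mutually unbiased bases (MUBs) in $\C^d$ and at most $d/2+1$ in $\R^d$. A collection attaining the relevant bound is \textit{complete}, and one falling short of it by $k$ has \textit{deficiency} $k$.

Complete real collections are equivalent to binary codes with the parameters and distances of the Kerdock codes. They are known to exist when $d$ is a power of $4$; see \cite{ccks,bstw,abs}. In both the real and the complex case they are analogues of finite affine planes. This article concerns the question of whether a collection of small deficiency forces the missing vectors to exist.

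\subsection{Completion of combinatorial nets}

A net of order $d$ has at most $d+1$ parallel classes, and a \textit{transversal} is a set of points meeting each of its lines exactly once. Bruck \cite{bruck} proved two theorems on nets with $d+1-k$ classes. By the uniqueness theorem, there are at most $kd$ transversals if $k<\sqrt d+1$. By the existence theorem, once $d$ exceeds a certain quartic polynomial in $k$, there are exactly $kd$ transversals, and together with the given lines they form a $2$-design, which is an affine plane. The case $k=2$ is due to Shrikhande \cite{shrikhande}, and Metsch \cite{metsch} replaced the quartic polynomial by a cubic one.

The existence proof looks only at the graph joining non-collinear points. This graph has the parameters of the graph of a $k$-net, and Bruck shows that any such \textit{pseudo-net graph} is assembled from large cliques; see also Bose \cite{bose}.

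\subsection{Mutually unbiased bases}

Nietert, Szil\'agyi and Weiner \cite{nsw} placed nets and MUBs in a common framework and proved that a completion is unique when $k\le\sqrt d$. They closed by asking whether Bruck's existence theorem has a counterpart as well.

As far as we know, the only general result in this direction is Weiner's theorem \cite{weiner} that a collection of deficiency one can be completed. His argument shows that the orthogonal complement of the given bases, with the identity adjoined, is closed under matrix multiplication. That theorem was recently used to pass from the non-existence of seven MUBs in $\C^6$ to the non-existence of six \cite{openai}. For $k\ge2$ the complement is no longer an algebra, and we know of no earlier general result producing even one unbiased vector.

There are two difficulties. Matrices have no points around which cliques could be grown. Moreover, unbiasedness is a heavily overdetermined system of equations, so an approximate solution need not lie near an exact one.

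\subsection{Existence of transversals and applications}

We overcome both difficulties for real MUBs. Our main result, Theorem \ref{thm:main}, states that a real collection of deficiency $k\le c\,d^{1/6}$ has exactly $kd$ unbiased lines, and that adding them produces a projective $2$-design. This is the property that characterizes the fourth moments of a complete collection; see \cite{kr} for the complex version.

In Section \ref{sec:framework} we define pseudo-nets of matrices and show that they carry an almost associative product. This is a quantitative form of Weiner's argument. Section \ref{sec:existence} contains the proof of the main theorem. The role of the cliques is played by idempotents of the product. We find them as critical points of a cubic form, as is customary in orthogonal tensor decomposition \cite{aghkt}, and we show that there are enough of them by minimizing an entropy. (Kitaev \cite{kitaev} proved a stability theorem for approximate $C^*$-algebras which is similar in spirit, but we do not use it.) We then round the resulting vectors, adapting the fourth moment arguments used for Boolean functions \cite{fkn}.

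In Section \ref{sec:applications} we show that the new lines split into bases if $k\le2$, and if $k\le4$ and $d$ is a power of $4$. We also treat complex MUBs with fourth roots of unity as entries, and we construct pseudo-nets with no transversals at all. Two things are not proved here: that the lines split into bases for every $k$ in our range, and the existence theorem for arbitrary complex MUBs. We describe the obstacles at the end.

\section{Pseudo-nets of matrices}\label{sec:framework}

All spaces are real unless stated otherwise. We write $\norm{\cdot}$ for the Euclidean norm of a vector, matrix or tensor, so that $\inner{X,Y}=\Tr(X^TY)$ on $M_d(\R)$. The operator and trace norms are $\norm{\cdot}_\op$ and $\norm{\cdot}_\tr$. We identify $u\otimes v$ with the operator $w\mapsto\inner{v,w}u$. If the Gram matrix of the vectors $a_i$ has its spectrum in $[g_-,g_+]$, then for any vectors $b_i$,
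\begin{equation}\label{eq:gram}
g_-\sum_i\norm{b_i}^2\le\norm[\Big]{\sum_i a_i\otimes b_i}^2\le g_+\sum_i\norm{b_i}^2 .
\end{equation}

\subsection{The complement of a collection of MUBs}

\begin{definition}
Let $V$ be a space of traceless symmetric $d\times d$ matrices with orthonormal basis $(X_a)$, and let $k$ be a positive integer. We call $V$ a \textit{pseudo-$k$-net of order $d$} if the tensor
\begin{equation}\label{eq:T}
T=\sum_a X_a\otimes X_a+\frac kd\,I\otimes I\ \in(\R^d)^{\otimes4}
\end{equation}
is invariant under all permutations of its four factors. A \textit{transversal} of $V$ is a unit vector $x$ with $x\otimes x\in V+\R I$.
\end{definition}

We also view $T$ as a $4$-linear form. Let $U$ be the orthogonal complement of $V+\R I$ in $M_d(\R)$, and denote the orthogonal projections onto $V$, $\R I$ and $U$ by $\Pi$, $\Pi_I$ and $\Pi_U$.

\begin{proposition}\label{prop:complement}
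Let $\Omega$ be the set of vectors of $m=d/2+1-k$ MUBs in $\R^d$, where $m\ge1$. The symmetric matrices $X$ with $\inner{y,Xy}=0$ for all $y\in\Omega$ form a pseudo-$k$-net. Its transversals are the unit vectors unbiased to all $m$ bases, and
\begin{equation}\label{eq:TMUB}
\begin{split}
T(x_1,x_2,x_3,x_4)={}&\tfrac12\big(\inner{x_1,x_2}\inner{x_3,x_4}+\inner{x_1,x_3}\inner{x_2,x_4}\\
&\quad+\inner{x_1,x_4}\inner{x_2,x_3}\big)-\sum_{y\in\Omega}\prod_{j=1}^4\inner{y,x_j}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Traceless matrices that are diagonal in two different bases are orthogonal. Hence, for symmetric $Z$,
\begin{equation}\label{eq:pyth}
\norm{Z}^2=\frac{(\Tr Z)^2}{d}+\norm{\Pi Z}^2+\sum_{y\in\Omega}\Big(\inner{y,Zy}-\frac{\Tr Z}{d}\Big)^2 .
\end{equation}
Taking $Z=x\otimes x$ identifies the transversals. Since $m+k-1=d/2$, equation \eqref{eq:pyth} can be rewritten as
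\[
\inner{T,Z\otimes Z}=\norm{Z}^2+\tfrac12(\Tr Z)^2-\sum_{y\in\Omega}\inner{y,Zy}^2 .
\]
Polarization gives \eqref{eq:TMUB}, which is symmetric in its four arguments.
\end{proof}

For the rest of this section $V$ is an arbitrary pseudo-$k$-net of order $d>k$.

\begin{proposition}\label{prop:two}
Let $x$ be a transversal, let $x'$ be a unit vector and put $t=\inner{x,x'}$. Then
\begin{equation}\label{eq:tangent}
\norm{(\Pi+\Pi_I)(x\otimes x')}^2=t^2+\frac{k-1}{d}(1-t^2).
\end{equation}
If $x'\ne\pm x$ is also a transversal, then $t^2\le(k-1)/(d-k+1)$.
\end{proposition}

\begin{proof}
By symmetry of $T$,
\[
\norm{\Pi(x\otimes x')}^2+\frac kd t^2=T(x,x',x,x')=T(x,x,x',x')=t^2+\frac{k-1}{d},
\]
and \eqref{eq:tangent} follows. If $x'$ is a transversal, then $x\otimes x+x'\otimes x'\in V+\R I$. Projecting onto this matrix shows that the left side of \eqref{eq:tangent} is at least $2t^2/(1+t^2)$. Subtracting $t^2$ and dividing by $1-t^2$, we get $t^2/(1+t^2)\le(k-1)/d$.
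\end{proof}

\subsection{An almost associative product}

Exchanging the second and fourth factors of $T$ shows that, for every $Z\in M_d(\R)$,
\begin{equation}\label{eq:Phi}
\Phi(Z):=\sum_a X_aZX_a=\Pi Z+\frac kd\big((\Tr Z)I-Z\big).
\end{equation}
In particular $\sum_aX_a^2=\kappa I$, where $\kappa=k-k/d$, and $\dim V=k(d-1)$. Let $\M\colon V\otimes V\to M_d(\R)$ be the multiplication map $X\otimes Y\mapsto XY$.

\begin{proposition}\label{prop:mult}
We have $\M\M^*=\lambda\Pi+\kappa\Pi_I+\mu\Pi_U$, where
\[
\lambda=1+\frac{k(k-3)}{d},\qquad \mu=\frac{k(k-1)}{d}.
\]
\end{proposition}

\begin{proof}
The adjoint is $\M^*Z=\sum_aX_a\otimes\Pi(X_aZ)$. Moreover,
\[
\sum_aX_a\Phi(X_aZ)=\sum_b\Phi(X_b)ZX_b=\Big(1-\frac kd\Big)\Phi(Z).
\]
Expressing $\Pi(X_aZ)$ through \eqref{eq:Phi}, we therefore find
\[
\M\M^*Z=\Big(1-\frac kd\Big)\Phi(Z)-\frac kd\Pi Z+\frac kd\kappa Z .
\]
It remains to evaluate this on $V$, $\R I$ and $U$, using \eqref{eq:Phi} once more.
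\end{proof}

For $X,Y\in V$ put $X\circ Y=L_XY=\Pi(XY)$, and abbreviate $L_{X_a}$ to $L_a$. The form $\inner{X\circ Y,Z}=\Tr(XYZ)$ is symmetric, so $\circ$ is commutative and $L_X$ is a symmetric operator on $V$. Since $L_X=\M^*X$, Proposition \ref{prop:mult} gives
\begin{equation}\label{eq:iso}
\inner{L_X,L_Y}=\lambda\inner{X,Y},\qquad \sum_aL_a^2=\lambda .
\end{equation}

\begin{proposition}\label{prop:assoc}
The associator $\alpha(X,Y,Z)=X\circ(Y\circ Z)-(X\circ Y)\circ Z$ satisfies, for every unit vector $Z\in V$,
\begin{equation}\label{eq:assoc}
\sum_{a,b}\norm{\alpha(X_a,X_b,Z)}^2\le\frac{4k^3}{d},\qquad
\sum_a\norm{[L_Z,L_a]}^2\le\frac{16k^3}{d}.
\end{equation}
\end{proposition}

\begin{proof}
With $\Pi^\perp=\Pi_I+\Pi_U$, associativity of the matrix product gives
\[
\alpha(X_a,X_b,Z)=\Pi\big(\Pi^\perp(X_aX_b)Z\big)-\Pi\big(X_a\Pi^\perp(X_bZ)\big).
\]
The map $J\colon W\mapsto\Pi(WZ)$ has $\norm{J}^2=\sum_a\norm{X_aZ}^2=\kappa$ and $J(I)=Z$. So the squared norms of the first terms add up to
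\[
\norm{J\Pi^\perp\M}^2=\mu\norm{J\Pi_U}^2+\kappa\norm{J\Pi_I}^2\le\kappa(\mu+1/d).
\]
Those of the second terms add up to
\[
\sum_b\norm{\M^*\Pi^\perp(X_bZ)}^2\le\sum_b\Big(\mu\norm{X_bZ}^2+\frac\kappa d\inner{X_b,Z}^2\Big)=\kappa(\mu+1/d).
\]
As $\kappa(\mu+1/d)\le k^3/d$, the first inequality follows. Since $\alpha(Z,Y,X)=-\alpha(X,Y,Z)$, it also says that $\sum_a\norm{L_ZL_a-L_{Z\circ X_a}}^2\le4k^3/d$. Taking antisymmetric parts gives the second inequality.
\end{proof}

\section{The existence theorem}\label{sec:existence}

We can now state the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $k$ be an integer with $1\le k\le c\,d^{1/6}$, and let $\Omega$ be the set of vectors of $d/2+1-k$ MUBs in $\R^d$. Then, up to sign, exactly $kd$ unit vectors $v_1,\dots,v_{kd}$ are unbiased to all of these bases, and
\begin{equation}\label{eq:design}
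\sum_{y\in\Omega}\inner{y,x}^4+\sum_{i=1}^{kd}\inner{v_i,x}^4=\frac32\norm{x}^4\qquad(x\in\R^d).
\end{equation}
\end{theorem}

Equation \eqref{eq:design} says that the $d(d+2)/2$ lines form a projective $2$-design, or equivalently that their unit vectors form a spherical $5$-design. By \eqref{eq:TMUB}, it amounts to $T=\sum_iv_i^{\otimes4}$. We first prove an approximate version of this identity, valid for every pseudo-net.

\begin{theorem}\label{thm:approx}
Let $V$ be a pseudo-$k$-net of order $d$, with $k^6/d$ sufficiently small. Then there are $N=kd+O(k^3)$ unit vectors $x_1,\dots,x_N\in\R^d$ such that
\begin{enumerate}[(i)]
\item each $x_i\otimes x_i-I/d$ is within distance $O(k^2/d)$ of $V$;
\item $\norm{T-\sum_ix_i^{\otimes4}}^2=O(k^6/d)$;
\item $\inner{x_i,x_j}^2=O(k^2/d)$ for $i\ne j$, and the Gram matrix of the $x_i^{\otimes2}$ has operator norm $O(k)$.
\end{enumerate}
\end{theorem}

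Throughout this section we write
\[
\varepsilon=k^2/d,\qquad\delta^2=k^3/d,\qquad\tau=k^6/d,\qquad n=\dim V .
\]
All constants implied by $O(\cdot)$ are absolute, and $\tau$ is assumed sufficiently small. The symbol $o(1)$ denotes a quantity bounded by a function of $\tau$ alone that tends to $0$ with $\tau$. Note that $1/d\le\varepsilon\le\delta^2\le\tau$ and $\lambda=1+O(\varepsilon)$. Also $\delta\le d^{-1/4}$, so $\delta\log n=o(1)$.

\subsection{Quasi-lines}

Call a unit vector $p\in V$ a \textit{quasi-line} if $p\circ p=\theta p$ with $\theta\ge9/10$. Necessarily $\theta\le\norm{p^2}\le1$. Put $R_p=L_p-\theta\,p\otimes p$, so that $R_pp=0$ and $\norm{R_p}^2=\lambda-\theta^2$.

\begin{lemma}\label{lem:local}
Quasi-lines have the following properties.
\begin{enumerate}[(i)]
\item For every quasi-line $p$ we have $\theta=1-O(\varepsilon)$, and there is a unit vector $x\in\R^d$ with $\norm{x\otimes x-I/d-p}=O(\varepsilon)$.
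\item The inner product of two quasi-lines is $O(\varepsilon)$ or $1-O(\varepsilon)$.
\item A unit vector $X\in V$ with $\Tr X^3=1-o(1)$ is within distance $o(1)$ of a quasi-line.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrix $u=p^2-\theta p-I/d$ equals $\Pi_U\M(p\otimes p)$. Proposition \ref{prop:mult} and Bessel's inequality give
\begin{equation}\label{eq:bessel}
\norm{u}^2\le\mu\,(1-\theta^2/\lambda).
\end{equation}
In particular $\norm{u}=o(1)$. The polynomial $t^2-\theta t-1/d$ has roots $t_+=\theta+O(1/d)$ and $t_-=-1/(dt_+)$, which are at least $9/10$ apart. Moving each eigenvalue of $p$ to the nearer root, we obtain a spectral projection $P$ of $p$ with
\[
\norm{p-t_+P-t_-(I-P)}\le3\norm{u}.
\]
Hence $t_+^2\Tr P=1+O(\norm{u}+1/d)$. This forces $\Tr P=1$ and $\theta=1-O(\norm{u}+1/d)$. Substituting in \eqref{eq:bessel}, we get $\norm{u}^2=O(\varepsilon^2+\varepsilon\norm{u})$, that is, $\norm{u}=O(\varepsilon)$. Then $t_+=1+O(\varepsilon)$ and $t_-=-1/d+O(\varepsilon/d)$, and both claims follow.

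(ii) If $t=\inner{p,p'}$, then \eqref{eq:iso} gives
\[
\inner{R_p,R_{p'}}=(\lambda-\theta^2-\theta'^2)t+\theta\theta't^2 .
\]
The left side is $O(\varepsilon)$ by (i), so $t^2-t=O(\varepsilon)$.

(iii) Let $p$ maximize $\Tr p^3$ among the unit vectors of $V$ with $\inner{X,p}\ge1/2$. For $Y=X$ and for $Y=p$ we have
\[
\norm{L_Y-Y\otimes Y}^2=\lambda+1-2\Tr Y^3=o(1).
\]
By \eqref{eq:iso}, $\lambda\inner{X,p}=\inner{X,p}^2+o(1)$, whence $\inner{X,p}=1-o(1)$. Thus $p$ is a local maximum on the unit sphere, and the Lagrange condition reads $p\circ p=(\Tr p^3)p$.
\end{proof}

Choose a maximal family $p_1,\dots,p_N$ of quasi-lines with pairwise inner products at most $1/2$. It is finite by compactness, though we do not yet know that it is non-empty. By Lemma \ref{lem:local}, $\inner{p_i,p_j}=O(\varepsilon)$ for $i\ne j$, and every quasi-line is within $o(1)$ of some $p_i$. Write $\theta_i$ and $R_i$ for the data attached to $p_i$, and define the operator
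\[
\Gamma=\sum_ip_i\otimes p_i
\]
on $V$. Our aim is to show that $\Gamma$ is close to the identity.

\begin{lemma}\label{lem:upper}
We have $\norm{\Gamma}_\op\le1+O(\varepsilon)$ and $\norm{\sum_iR_i^2}_\op=O(\delta^2)$. Moreover, $\sum_{j\ne i}\inner{p_i,p_j}^2=O(\varepsilon)$ for each $i$.
\end{lemma}

\begin{proof}
Let $G_s$ be the Gram matrix of the $p_i^{\otimes s}$, and let $g=\norm{G_1}_\op=\norm{\Gamma}_\op$. The map $X\otimes Y\otimes Z\mapsto X\circ(Y\circ Z)$ has operator norm at most $\lambda$ and sends $p_i^{\otimes3}$ to $\theta_i^2p_i$. Hence $g\le(1+O(\varepsilon))\norm{G_3}_\op$. On the other hand $\sum_j\inner{p_i,p_j}^2\le g$, so estimating by row sums gives $\norm{G_3}_\op\le1+O(\varepsilon)g$. Together these yield $g\le1+O(\varepsilon)$. The last claim of the lemma follows, and with it $\norm{G_2-I}_\op=O(\varepsilon)$.

For a unit vector $Y\in V$ we have $\alpha(p_i,p_i,Y)=(R_i-\theta_i)R_iY$, and $\norm{R_i}=o(1)$. Therefore
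\begin{align*}
\sum_i\norm{R_iY}^2&\le2\sum_i\norm{\alpha(p_i,p_i,Y)}^2\\
&\le2\norm{G_2}_\op\sum_{a,b}\norm{\alpha(X_a,X_b,Y)}^2=O(\delta^2).\qedhere
\end{align*}
\end{proof}

\subsection{Finding all the quasi-lines}

The next lemma replaces the construction of large cliques. It uses three standard inequalities for density operators and their entropy $S$, which are stated in the Appendix.

\begin{lemma}\label{lem:span}
All eigenvalues of $\Gamma$ are at least $1/2$.
\end{lemma}

\begin{proof}
For operators $A$ on $V$ put $\Psi(A)=\lambda^{-1}\sum_aL_aAL_a$. This map is self-adjoint and preserves positivity and the trace. To each unit vector $X\in V$ we attach the density operator
\[
\rho_X=\Psi(X\otimes X)=\lambda^{-1}L_X^2 .
\]
Since $L_{p_i}^2=\theta_i^2\,p_i\otimes p_i+R_i^2$, Lemma \ref{lem:upper} gives
\begin{equation}\label{eq:PsiGamma}
\norm{\Psi(\Gamma)-\Gamma}_\op=O(\delta^2).
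\end{equation}
Define $A,B\colon V\otimes V\to V$ by $A(Y\otimes Z)=Y\circ(Z\circ X)$ and $B(Y\otimes Z)=(Y\circ Z)\circ X$. Then $AA^*=\lambda^2\Psi(\rho_X)$ and, by Proposition \ref{prop:mult}, $BB^*=\lambda^2\rho_X$. Also $\norm{A}=\norm{B}=\lambda$, while $\norm{A-B}\le2\delta$ by \eqref{eq:assoc}. Consequently
\begin{equation}\label{eq:idem}
\norm{\Psi(\rho_X)-\rho_X}_\tr=O(\delta).
\end{equation}

Consider the continuous function
\[
F(X)=S(\rho_X)+4\log n\cdot\Tr(\rho_X\Gamma)
\]
on the unit sphere of $V$, and let $F_0$ be its minimum. The second term penalizes closeness to the $p_i$. We will show that the minimum is nevertheless attained with $\rho_X$ close to some $p_i\otimes p_i$.

For any unit vector $X$, diagonalize $L_X=\sum_jt_j\,Z_j\otimes Z_j$ in an orthonormal basis $(Z_j)$ and put $w_j=t_j^2/\lambda$. Then $\sum_jw_j=1$ and $\Psi(\rho_X)=\sum_jw_j\rho_{Z_j}$. By \eqref{eq:idem} and \eqref{eq:fannes}, replacing $\rho_X$ by $\Psi(\rho_X)$ changes the expression defining $F(X)$ by $o(1)$. Applying \eqref{eq:pinsker}, and \eqref{eq:idem} once more, we obtain
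\begin{equation}\label{eq:descent}
\sum_jw_j\Big(F(Z_j)-F_0+\tfrac14\norm{\rho_{Z_j}-\rho_X}_\tr^2\Big)\le F(X)-F_0+o(1).
\end{equation}

We claim that
\begin{equation}\label{eq:definite}
F(X)\le F_0+o(1)\quad\Longrightarrow\quad\min_\pm\norm{L_X\pm\rho_X^{1/2}}=o(1).
\end{equation}
Let $Q$ be the projection onto the span of the $Z_l$ with $t_l\le0$, and put $w=\Tr(\rho_XQ)$. Computing the commutators of \eqref{eq:assoc} in the basis $(Z_j)$, we get
\begin{align*}
16\delta^2&\ge\lambda\sum_{j,l}(t_j-t_l)^2\inner{Z_l,\rho_{Z_j}Z_l}\\
&\ge\lambda^2\sum_{t_j>0}w_j\Tr(\rho_{Z_j}Q)\ \ge\ \lambda^2(1-w)w-o(1),
\end{align*}
where the last step uses \eqref{eq:descent}. So $w$ or $1-w$ is $o(1)$. This means that the negative or the positive part of $L_X$ has norm $o(1)$. As $\abs{L_X}=(\lambda\rho_X)^{1/2}$, the claim follows.

Now let $X$ be a minimizer of $F$. By \eqref{eq:descent} and Markov's inequality, there is a set of indices $j$ of total weight $1-o(1)$ for which $F(Z_j)\le F_0+o(1)$ and $\norm{\rho_{Z_j}-\rho_X}_\tr=o(1)$. For each of these, \eqref{eq:definite} and \eqref{eq:ps} show that $L_{Z_j}$ is within $o(1)$ of $\pm\rho_X^{1/2}$. But the $L_{Z_j}$ are pairwise orthogonal by \eqref{eq:iso}, so the set consists of a single index $j$.

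Writing $Z=Z_j$, we thus have $\norm{\rho_X-Z\otimes Z}_\tr=o(1)$ and, after possibly changing the sign of $Z$,
\[
\Tr Z^3=\inner{Z,L_ZZ}=\inner{Z,\rho_X^{1/2}Z}+o(1)=1-o(1).
\]
By Lemma \ref{lem:local}, $Z$ is within $o(1)$ of some $p_i$. Hence $\Tr(\rho_X\Gamma)\ge1-o(1)$ and $F_0\ge(4-o(1))\log n$.

Finally, let $Y$ be any unit vector. Since $F(Y)\ge F_0$ and $S(\rho_Y)\le\log n$,
\[
\inner{Y,\Psi(\Gamma)Y}=\Tr(\rho_Y\Gamma)\ge3/4-o(1).
\]
The lemma now follows from \eqref{eq:PsiGamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
We first sharpen Lemma \ref{lem:span}. For a unit vector $Y\in V$ put $D_Y=\sum_i\theta_i\inner{p_i,Y}\,p_i\otimes p_i$. Since $L_Yp_i=\theta_i\inner{p_i,Y}p_i+R_iY$,
\[
(L_Y-D_Y)\Gamma=\sum_iR_iY\otimes p_i-\sum_i\theta_i\inner{p_i,Y}\,p_i\otimes(\Gamma p_i-p_i).
\]
By Lemma \ref{lem:upper} we have $\norm{\Gamma p_i-p_i}^2=O(\varepsilon)$, and then \eqref{eq:gram} shows that the right side has norm $O(\delta)$. Lemma \ref{lem:span} gives $\norm{L_Y-D_Y}=O(\delta)$. On the other hand, $\inner{L_Y,D_Y}$ and $\norm{D_Y}^2$ both equal $\inner{Y,\Gamma Y}+O(\varepsilon)$, so
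\[
1-\inner{Y,\Gamma Y}=\norm{L_Y-D_Y}^2+O(\varepsilon)=O(\delta^2).
\]
Thus the eigenvalues of $\Gamma-1$ lie between $-O(\delta^2)$ and $O(\varepsilon)$. Their sum is $N-n$, which is non-negative because $\Gamma$ is invertible. The positive ones add up to $O(n\varepsilon)=O(k^3)$, and hence so do the absolute values of the negative ones. We conclude that
\begin{equation}\label{eq:frob}
N=kd+O(k^3),\qquad\norm{\Gamma-1}^2=O(k^3\delta^2)=O(\tau).
\end{equation}

Let $x_i$ be the vector attached to $p_i$ by Lemma \ref{lem:local}, so that (i) holds. Put $q_i=x_i\otimes x_i-I/d$ and $q=\sum_iq_i$. Then
\[
\sum_i\norm{q_i-p_i}^2=O(N\varepsilon^2)=O(k^5/d).
\]
In particular the Gram matrix of the $q_i$ has operator norm $O(1)$, and (iii) follows from $\inner{x_i,x_j}^2=\inner{q_i,q_j}+1/d$.

For (ii), write
\begin{align*}
\sum_ix_i^{\otimes4}-T={}&\Big(\sum_iq_i\otimes q_i-\sum_aX_a\otimes X_a\Big)\\
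&+\frac{I\otimes q+q\otimes I}{d}+\frac{N-kd}{d^2}\,I\otimes I .
\end{align*}
By \eqref{eq:gram} and \eqref{eq:frob}, the first and third terms have norm $O(\sqrt\tau)$. The matrix $q$ is within $O(N\varepsilon)=O(k^3)$ of
\[
\sum_i\theta_ip_i=\Pi\M(\Gamma)=\Pi\M(\Gamma-1),
\]
where we used $\M(1)=\sum_aX_a^2=\kappa I$. So $\norm{q}=O(k^3)$, and the second term has norm $O(k^3/\sqrt d)=O(\sqrt\tau)$ as well.
\end{proof}

\subsection{From approximate to exact transversals}

We now use the bases themselves. The guiding idea is that a small integer-valued function vanishes on most of its domain, whereas a non-zero multilinear function on $\Omega$ cannot.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be the pseudo-net of Proposition \ref{prop:complement}, and take $x_1,\dots,x_N$ from Theorem \ref{thm:approx}. By part (iii), the off-diagonal entries of the Gram matrix of the $x_i^{\otimes3}$ are bounded in absolute value by $O(\sqrt\varepsilon)\inner{x_i,x_j}^2$. So this matrix is within $O(k\sqrt\varepsilon)=o(1)$ of the identity in operator norm.

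Give $\Omega$ the uniform probability measure. For $A\in(\R^d)^{\otimes j}$ define
\[
\widehat A(y_1,\dots,y_j)=d^{j/2}\inner{A,y_1\otimes\dots\otimes y_j}.
\]
The map $A\mapsto\widehat A$ is an isometry into $L^2(\Omega^j)$. By Lemma \ref{lem:fourth} in the Appendix, $\norm{\widehat A}_4\le2^{j/2}\norm{A}$.

There are at least three bases. In the coordinates of the first, the vectors of the others have entries $\pm1/\sqrt d$, so their inner products lie in $\frac1d\Z$. Hence $\sqrt d$ is an integer, and $\sqrt d\inner{y,y'}\in\Z$ for all $y,y'\in\Omega$. As $d$ is even, \eqref{eq:TMUB} shows that $\widehat T$ takes integer values.

Let $s_i\colon\Omega\to\{\pm1\}$ be the sign of $\widehat x_i$, chosen arbitrarily where $\widehat x_i=0$, and put $e_i=s_i-\widehat x_i$. Then $\abs{e_i}\le\abs{\widehat x_i^{\,2}-1}$, so \eqref{eq:pyth} and Theorem \ref{thm:approx}(i) give $\norm{e_i}_2=O(\varepsilon)$. Thus
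\[
\sigma:=\sum_i\norm{e_i}_2^2=O(k^5/d).
\]
We study the symmetric, integer-valued function
\[
D=\sum_is_i^{\otimes4}-\widehat T\quad\text{on }\Omega^4 .
\]

\textit{Step 1: most slices of $D$ are small.} With $\Delta=\sum_ix_i^{\otimes4}-T$,
\begin{equation}\label{eq:slice}
D(y,\cdot)=\sum_is_i(y)\big(s_i^{\otimes3}-\widehat x_i^{\,\otimes3}\big)+\sum_ie_i(y)\,\widehat x_i^{\,\otimes3}+\widehat\Delta(y,\cdot).
\end{equation}
Expand the first sum using $s_i^{\otimes3}=(\widehat x_i+e_i)^{\otimes3}$. The parts with one factor $e_i$ have squared norm $O(k\sigma)=O(\tau)$, by \eqref{eq:gram} and Theorem \ref{thm:approx}(iii). The other parts have norm $O(\sigma)$ by the triangle inequality. Let
\[
\Omega_0=\Big\{y\in\Omega:\ \sum_ie_i(y)^2+\norm{\widehat\Delta(y,\cdot)}_2^2\le\sqrt\tau\Big\}.
\]
The left side of this inequality has mean $\sigma+\norm{\Delta}^2=O(\tau)$, so $\Omega_0$ has measure $1-o(1)$. By \eqref{eq:slice}, $\norm{D(y,\cdot)}_2=o(1)$ for every $y\in\Omega_0$.

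From now on we restrict all variables to $\Omega_0$, without renormalizing the measure. No norm increases. By Cauchy--Schwarz and the fourth moment bound, we still have $\norm{\widehat x}_2\ge(1-o(1))\norm{x}$ for $x\in\R^d$. Taking tensor powers, the same holds for tensors of order at most four. Let $\Lambda$ be the orthogonal projection of $L^2(\Omega_0)$ onto $\{\widehat x:x\in\R^d\}$.

\textit{Step 2: the slices are almost orthogonal to trilinear functions.} Every $\psi$ in the range of $\Lambda^{\otimes3}$ satisfies $\norm{\psi}_4\le3\norm{\psi}_2$. If $\phi$ is integer-valued, then $\abs{\phi}^{4/3}\le\phi^2$, and H\"older's inequality gives
\[
\abs{\inner{\phi,\psi}}\le\norm{\phi}_{4/3}\norm{\psi}_4\le3\norm{\phi}_2^{3/2}\norm{\psi}_2 .
\]
So $\norm{\Lambda^{\otimes3}\phi}_2\le3\norm{\phi}_2^{3/2}$. Applying this to every slice $D(y,\cdot)$ with $y\in\Omega_0$, we find
\begin{equation}\label{eq:sse}
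\norm{(1\otimes\Lambda^{\otimes3})D}_2\le o(1)\norm{D}_2 .
\end{equation}

\textit{Step 3: $D$ vanishes.} Put $a_i=\Lambda s_i$, $h_i=s_i-a_i$ and $\sigma_0=\sum_i\norm{h_i}_2^2$. Both $h_i$ and $a_i-\widehat x_i$ have norm at most $\norm{e_i}_2$. In particular $\sigma_0\le\sigma=o(1)$.

Split $D$ into sixteen orthogonal components by applying $\Lambda$ or $1-\Lambda$ in each variable. By \eqref{eq:sse} and symmetry, those involving $1-\Lambda$ at most once have norm $o(1)\norm{D}_2$. The function $\widehat T$ does not contribute to the remaining components, so by the triangle inequality each of them has norm at most $\sigma_0$. Therefore $\norm{D}_2=O(\sigma_0)$.

One of the components is $\sum_ih_i\otimes a_i^{\otimes3}$. Since
\[
\sum_i\norm{a_i^{\otimes3}-\widehat x_i^{\,\otimes3}}_2^2\le9\sigma,
\]
the Gram matrix of the $a_i^{\otimes3}$ is within $o(1)$ of the identity in operator norm. Hence \eqref{eq:gram} gives $\norm{D}_2^2\ge\sigma_0/2$. We have shown that $\sigma_0=O(\sigma_0^2)$ and $\sigma_0=o(1)$. So $\sigma_0=0$, and $D=0$ on $\Omega_0^4$.

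\textit{Step 4: conclusion.} There are now vectors $v_i\in\R^d$ with $\widehat v_i=s_i$ on $\Omega_0$. As $\norm{v_i-x_i}=O(\varepsilon)$, they span distinct lines. A tensor $A$ of order four is determined by the restriction of $\widehat A$ to $\Omega_0^4$, so
\begin{equation}\label{eq:exact}
T=\sum_{i=1}^Nv_i^{\otimes4}.
\end{equation}
For any $y\in\Omega$, the matrix $Z=y\otimes y-I/d$ is orthogonal to $V+\R I$. Hence $\sum_i\inner{v_i,Zv_i}^2=\inner{T,Z\otimes Z}=0$, that is, $\inner{v_i,y}^2=\norm{v_i}^2/d$ for all $i$. Taking $y\in\Omega_0$ shows that $\norm{v_i}=1$. So the $v_i$ are transversals, and $N=\inner{T,I\otimes I}=kd$.

Finally, let $x$ be any transversal. By \eqref{eq:T} and \eqref{eq:exact},
\[
\sum_i\inner{v_i,x}^2=k,\qquad\sum_i\inner{v_i,x}^4=1+\frac{k-1}{d}.
\]
So $\inner{v_i,x}^2\ge1/k$ for some $i$. Since $k^2\le d$, Proposition \ref{prop:two} gives $x=\pm v_i$.
\end{proof}

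\section{Completion to bases and limits of the analogy}\label{sec:applications}

\subsection{Splitting the transversals into bases}

The angles between the transversals are governed by a configuration in only $k$ dimensions.

\begin{proposition}\label{prop:u}
In the situation of Theorem \ref{thm:main}, there are unit vectors $u_1,\dots,u_{kd}\in\R^k$ and a vector $e\in\R^k$ with $\norm{e}^2=k$ such that
\[
\sum_iu_i\otimes u_i=dI,\qquad\inner{e,u_i}=1,\qquad d\inner{v_i,v_j}^2=1-\inner{u_i,u_j}\quad(i\ne j).
\]
The collection extends to $d/2+1$ MUBs if and only if $\inner{u_i,u_j}\ge0$ for all $i,j$.
\end{proposition}

\begin{proof}
Put $q_i=v_i\otimes v_i-I/d\in V$. By \eqref{eq:T} and \eqref{eq:exact}, $\sum_iq_i=0$ and $\sum_iq_i\otimes q_i$ is the identity of $V$. So the Gram matrix of the $q_i$ is a projection of rank $k(d-1)$ that annihilates the all-ones vector. The complementary projection $K$ has rank $k$ and diagonal entries $1/d$. Take vectors $u_i\in\R^k$ with Gram matrix $dK$, and let $e=\frac1d\sum_iu_i$. These have the stated properties.

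Since $\sum_j\inner{u_i,u_j}=d=\sum_j\inner{u_i,u_j}^2$, non-negativity forces every $\inner{u_i,u_j}$ to be $0$ or $1$. Each $u_i$ then occurs exactly $d$ times, and grouping the $v_i$ by the value of $u_i$ gives $k$ MUBs. Conversely, a completion must use all $kd$ transversals, so $d\inner{v_i,v_j}^2\le1$ for $i\ne j$.
\end{proof}

\begin{theorem}\label{thm:bases}
Let $d$ be sufficiently large. Every collection of real MUBs of deficiency at most $2$ in $\R^d$ can be completed. If $d$ is a power of $4$, the same is true for deficiency at most $4$.
\end{theorem}

\begin{proof}
We may assume that $k=2$, respectively $k=4$. Indeed, a discarded basis consists of pairwise orthogonal transversals of the remaining ones, and so it reappears in their completion.

If $k=2$, only two unit vectors $u\in\R^2$ satisfy $\inner{e,u}=1$, and they are orthogonal. So Proposition \ref{prop:u} applies.

Let $k=4$ and let $d$ be a power of $4$. For $i\ne j$ put $\gamma_{ij}=\sqrt d\inner{v_i,v_j}$. Computing in one of the given bases shows that $\gamma_{ij}\in d^{-1/2}\Z\subset\Z[\frac12]$. The vectors $z_i=u_i-e/4$ lie in $e^\perp\cong\R^3$ and satisfy
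\[
\norm{z_i}^2=\tfrac34,\qquad\inner{z_i,z_j}=\tfrac34-\gamma_{ij}^2,\qquad z=\frac1d\sum_i\inner{z,z_i}z_i\quad(z\in e^\perp).
\]
Hence they generate a self-dual $\Z[\frac12]$-lattice of rank three. Its quadratic form is therefore isotropic over $\Q_p$ for every odd prime $p$. A non-degenerate rational ternary form is anisotropic at an even number of places \cite[Ch.~III--IV]{serre}. Ours is positive definite, so it is anisotropic over $\Q_2$.

It follows that $\inner{z_i,z_j}^2-\norm{z_i}^2\norm{z_j}^2$ is never a non-zero square in $\Q_2$. For $\gamma_{ij}\ne0$ this number equals $\gamma_{ij}^4(1-\frac32\gamma_{ij}^{-2})$. If the denominator of $\gamma_{ij}$ were divisible by $4$, the last factor would lie in $1+8\Z_2$ and would be a square. So $2\gamma_{ij}\in\Z$. Since $\gamma_{ij}^2=1-\inner{u_i,u_j}\le2$, we get $\abs{\gamma_{ij}}\le1$, and Proposition \ref{prop:u} applies again.
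\end{proof}

\begin{corollary}
For all sufficiently large $d$, the maximum number of MUBs in $\R^d$ is either $d/2+1$ or at most $d/2-2$.
\end{corollary}

The passage between complex and real line systems used in \cite{ccks} carries these results over to a class of complex MUBs.

\begin{corollary}
Let $d=2^{2r+1}$ and $1\le k\le c\,d^{1/6}$. Consider $d+1-k$ MUBs in $\C^d$, consisting of the standard basis and of bases whose vectors have entries in $d^{-1/2}\{\pm1,\pm i\}$. Then there are $kd$ complex lines, unbiased to all of them, that complete them to a projective $2$-design. If $k\le4$ and $d$ is sufficiently large, the collection extends to $d+1$ MUBs.
\end{corollary}

\begin{proof}
The Gaussian integers of norm $d$ are $2^r(\pm1\pm i)$. So after multiplying the standard basis by $e^{\pi i/4}$, all inner products between different bases are $(\pm1\pm i)/\sqrt{2d}$. Replacing each vector $y$ by the pair $y,iy$ gives real MUBs of deficiency $k$ in $\R^{2d}$.

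A unit vector $v$ is a transversal of these precisely when $\inner{y,v}=(\pm1\pm i)/\sqrt{2d}$ for all $y$. Hence the $2kd$ real lines of Theorem \ref{thm:main} come in pairs $\R v,\R iv$, which span $kd$ distinct unbiased complex lines. Averaging \eqref{eq:design} over the phase of $x$ gives $\sum_z\abs{\inner{z,x}}^4=2\norm{x}^4$, with one unit vector $z$ from each of the $d(d+1)$ complex lines. This is the design property.

For $k\le4$, apply Theorem \ref{thm:bases}. The vectors $v$ and $iv$ are orthogonal in $\R^{2d}$, so they belong to the same new real basis. Each new real basis thus comes from a complex one, and these complex bases are mutually unbiased.
\end{proof}

\subsection{Pseudo-nets without transversals}

Bruck's theorem holds for all pseudo-net graphs, whether or not they are complements of nets. The following example shows that this fails for matrices, already for $k=2$. So Theorem \ref{thm:approx} cannot be made exact without further input, such as the integrality used above.

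\begin{example}\label{ex:junk}
If $d$ is sufficiently large and there is a Hadamard matrix of order $d+1$, then there is a pseudo-$2$-net of order $d$ with no transversal.
\end{example}

\begin{proof}
Let $(f_i)$ be the standard basis of $\R^d$, let $z=d^{-1/2}\sum_if_i$, and put $Z=z\otimes z$. Deleting the first row and column of a normalized Hadamard matrix leaves a $\pm1$ matrix $H$ with $Hz=H^Tz=-z$, such that $H/\sqrt{d+1}$ is orthogonal on $z^\perp$. By continuity we can choose $\beta\in(-1/d,0)$ so that, with $\beta'=-\beta/(1+4\beta)$,
\[
(1+d\beta)(1+d\beta')=\frac1{d+1}.
\]
The weights $w=1/(1+2\beta)$ and $w'=1/(1+2\beta')$ satisfy $w+w'=2$ and $w\beta+w'\beta'=0$. With $g_i=f_i-z/\sqrt d$, define
\[
x_i=g_i+\sqrt{\beta+1/d}\;z,\qquad x_i'=\frac{Hg_i}{\sqrt{d+1}}-\sqrt{\beta'+1/d}\;z .
\]
Then $\inner{x_i,x_j}=\delta_{ij}+\beta$, $\inner{x_i',x_j'}=\delta_{ij}+\beta'$ and $\inner{x_i,x_j'}=H_{ij}/\sqrt{d+1}$. Also $\sum_ix_i^{\otimes2}=I+d\beta Z$, and similarly for the $x_i'$.

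The differences $x_i^{\otimes2}-x_j^{\otimes2}$ are orthogonal to the differences $x_i'^{\otimes2}-x_j'^{\otimes2}$, and all of them are orthogonal to $I$ and $Z$. Let $V$ be their joint span. The projection onto the span of the first family is
\[
w\Big(\sum_ix_i^{\otimes4}-\frac1d(I+d\beta Z)^{\otimes2}\Big),
\]
and similarly for the second. Adding the two gives
\[
T=w\sum_ix_i^{\otimes4}+w'\sum_ix_i'^{\otimes4}-d(w\beta^2+w'\beta'^2)z^{\otimes4}.
\]
So $V$ is a pseudo-$2$-net.

Suppose that $x$ is a transversal. Then $T(x,x,x,x)\ge1$, while
\[
w\sum_i\inner{x_i,x}^2+w'\sum_i\inner{x_i',x}^2=2.
\]
So one of these squared inner products is at least $1/2$. Say $x_i=tx+v$ with $t^2\ge1/2$ and $v\perp x$; the case of $x_i'$ is identical. The matrix
\[
W=x_i^{\otimes2}-\beta Z-t^2x^{\otimes2}
\]
lies in $V+\R I$, and $\norm{W+\beta Z}=O(\norm{v})$. By \eqref{eq:tangent},
\[
\abs[\big]{t\norm{v}^2-\beta\inner{x,z}\inner{v,z}}=\abs{\inner{x\otimes v,W}}\le\frac{\norm{v}}{\sqrt d}\,O\big(\norm{v}+\abs{\beta}\big).
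\]
Since $\inner{x,z}=O(d^{-1/2}+\norm{v})$, this gives $\norm{v}=O(\abs{\beta}/\sqrt d)$. Then $Z$ is within $O(d^{-1/2})$ of $V+\R I$. But its distance from that space is $\sqrt{1-1/d}$, a contradiction.
\end{proof}

\subsection{Open questions}

We do not know whether the transversals of Theorem \ref{thm:main} always split into bases. A $2$-design with the parameters of an affine plane is automatically resolvable, but \eqref{eq:design} alone does not imply the analogous statement. For example, the $24$-cell, which consists of three MUBs of $\R^4$, belongs to a continuous family of antipodal $5$-designs \cite{ccek}.

For arbitrary complex MUBs there are further obstacles. The complement may carry a non-commutative product, as happens for the traceless part of $M_p(\C)\otimes I+I\otimes M_p(\C)$. This space really is the complement of $p^2-1$ MUBs for $p=2,3,5,7,11$. These come from sharply transitive subsets of $\mathrm{SL}(2,p)$ \cite{cds}, and Bamberg and Mattheus \cite{bm} have recently shown that there are no such subsets for larger $p$. In addition, complex phases offer no discrete set to which one could round. A complex existence theorem would have to exclude both this tensor product structure and pseudo-nets like the one in Example \ref{ex:junk}.

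\appendix
\section*{Appendix}

Lemma \ref{lem:span} uses the following facts about density operators on an $n$-dimensional space and the entropy $S(\rho)=-\Tr\rho\log\rho\in[0,\log n]$. If $t=\norm{\rho-\rho'}_\tr\le1/e$, then Fannes' inequality \cite{fannes} states that
\begin{equation}\label{eq:fannes}
\abs{S(\rho)-S(\rho')}\le t\log n-t\log t .
\end{equation}
If $\bar\rho=\sum_jw_j\rho_j$ is a convex combination, then $S(\bar\rho)-\sum_jw_jS(\rho_j)$ is the average relative entropy of the $\rho_j$ with respect to $\bar\rho$. The quantum Pinsker inequality \cite{op} therefore gives
\begin{equation}\label{eq:pinsker}
S(\bar\rho)\ge\sum_jw_j\Big(S(\rho_j)+\tfrac12\norm{\rho_j-\bar\rho}_\tr^2\Big).
\end{equation}
The Powers--St{\o}rmer inequality \cite{ps} states that
\begin{equation}\label{eq:ps}
\norm{\rho^{1/2}-\rho'^{1/2}}^2\le\norm{\rho-\rho'}_\tr .
\end{equation}

Theorem \ref{thm:main} also needs a fourth moment estimate.

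\begin{lemma}\label{lem:fourth}
Let $\Omega$ consist of the vectors of $m=d/2+1-k\ge3d/8$ real MUBs. Then $\norm{\widehat A}_4^4\le4^j\norm{A}^4$ for all $A\in(\R^d)^{\otimes j}$.
\end{lemma}

\begin{proof}
By \eqref{eq:T} we have $T(x,x,x,x)\ge0$, so \eqref{eq:TMUB} gives
\[
\norm{\widehat x}_4^4=\frac dm\sum_{y\in\Omega}\inner{y,x}^4\le\frac{3d}{2m}\norm{x}^4\le4\norm{x}^4 .
\]
For $j>1$, write $A=\sum_la_l\otimes B_l$ with $a_l\in\R^d$ and orthonormal tensors $B_l$. Applying the induction hypothesis in the last $j-1$ variables and then the triangle inequality, we get
\[
\norm{\widehat A}_4^4\le4^{j-1}\norm[\Big]{\sum_l\widehat a_l^{\,2}}_2^2\le4^{j-1}\Big(\sum_l\norm{\widehat a_l}_4^2\Big)^2\le4^j\norm{A}^4 .\qedhere
\]
\end{proof}

\end{document}
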